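# Random Sequential Renormalization of Critical Trees: Exact Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random sequential renormalization (RSR) coarse grains a network by repeatedly merging a random node with its neighbors. For critical trees with $N_0$ nodes, Bizhani, Sood, Paczuski, and Grassberger found three regimes by means of mean-field theory, scaling arguments, and simulations. We solve this model for every critical offspring distribution with finite variance. The solution confirms their crossover exponent and corrects the exponents of the degree distribution and of the final star. (i) While the current size obeys $N\gg N_0^{1/2}$, it is self-averaging. The degree distribution flows to a universal fixed point with exponent $\gamma=5/3$, rather than $2$. (ii) At $N\sim N_0^{1/2}$ the root becomes a hub, whose degree then decays doubly exponentially in the number of times it is chosen. (iii) The final star has no single exponent. Its size is $N_0^{\beta}$ with a random $\beta$ spread over $[0,1/6]$, and we obtain the asymptotic law of $\beta$. For $1/6<\beta<3/10$, a star of at least this size occurs with probability $N_0^{-(6\beta-1)/4+o(1)}$. For $\beta>3/10$ the probability is smaller than any power of $N_0$.

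## I. INTRODUCTION

Renormalization sorts systems into universality classes by following their flow under coarse graining. Box-covering versions of this idea were developed for networks in Refs. [1,2]. Bizhani *et al.* [3] proposed a simpler scheme, RSR, in which one random node absorbs its neighborhood at each step.

Their test case was the critical random tree. They derived a mean-field equation for its degree distribution by neglecting degree correlations, and argued that this description ends at $N\sim N_0^{\nu}$ with $\nu=1/2$. A scaling argument gave $p_k\sim k^{-\gamma}$ with $\gamma=2$ at that point. Simulations suggested that stars appear at $N\sim N_0^{\nu_{\rm star}}$ with $\nu_{\rm star}\approx1/4$. The size $N_\ell$ just before the final collapse was fitted by a power law $N_\ell^{-\tau}$ with $\tau=1.4\pm0.1$, cut off at $N_0^{D}$ with $D=0.25\pm0.05$.

RSR, also called agglomerative percolation, has been solved on chains [4]. It has been studied by simulation and mean-field theory on planar lattices [5], random graphs [6], bipartite graphs [7], and the Bethe lattice [8]. Reference [6] restates the three regimes for critical trees, including the exponent $1/4$. Trees invariant under independent contraction of links are treated in Ref. [9], but RSR contracts links in correlated groups. To our knowledge, the exponents of Ref. [3] have been neither proved nor revised.

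Here we show that the mean-field equation is exact in continuous time, once the root is treated separately. This extends to branching trees the absence of correlations found for chains in Ref. [4]. The equation contains the second iterate of the unknown function, but its form for the inverse function obeys a comparison principle. This yields the fixed point and $\gamma=5/3$.

The degree of the root turns out to be a branching process in a random environment, which lets us follow the tree until it collapses. That part of the analysis resembles the results of Darling and Davies on branching processes with infinite mean [10], where the logarithm of the population changes geometrically.

Section II defines the model. Section III contains the results and their proofs, and Sec. IV compares them with Ref. [3].

## II. THE MODEL

### A. Random sequential renormalization

As in Ref. [3], we take radius $b=1$, and "degree" means the number of daughters. In one step a uniformly chosen *target* node merges with its mother and its daughters. We let each node become the target at rate one. This produces the same sequence of trees as the discrete algorithm. The size at time $t$ is $N_t$.

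The following construction is convenient. Every link carries an independent exponential clock of mean one. When the clock of a link that is still present rings, the node at its lower end is the target. The root is the target at the points $\omega_1<\omega_2<\cdots$ of an independent Poisson process $\omega$ of rate one, which we call *hits*. The *frozen* dynamics is the same process without hits.

In RSR each link disappears at rate two. Hence, for any initial tree,
$$M_t=e^{2t}(N_t-1)\quad\text{is a martingale.}\tag{1}$$

### B. Initial graph ensemble

Let ${\rm GW}(G)$ denote the Galton–Watson tree with offspring generating function $G$. We start from ${\rm GW}(G_0)$, where $G_0(x)=\sum_kp_kx^k$ has mean one and variance $2K_0\in(0,\infty)$. Probabilities and averages for this tree are written $P$ and $E$.

We fix $c>1$ and study
$$P_n=P(\,\cdot\mid n\le N_0\le cn),\qquad n\to\infty .$$
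The ensemble of Ref. [3] is the case $(p_0,p_1,p_2)=(\frac14,\frac12,\frac14)$ with a window of $\pm10\%$. Define
$$K_t=K_0e^{2t},\qquad R=\sqrt{K_0n},\qquad t_c=\tfrac14\ln(n/K_0),\tag{2}$$
so that $K_{t_c}=ne^{-2t_c}=R$. Constants $C$ may change from line to line. A random quantity is *of order* $R$ if its ratio to $R$ is tight in $(0,\infty)$ under $P_n$.

The classical asymptotics of the total progeny [11] give, for $x>0$ and $\mu\ge0$,
$$R\,P(N_0\ge xn)\to(\pi x)^{-1/2},\qquad q:=Ee^{-\mu N_0/n}=1-\frac{\sqrt\mu+o(1)}{R}.\tag{3}$$
Reweighting $P$ by $e^{-\mu N_0/n}/q$ gives a Galton–Watson law $P^\mu$ with offspring probabilities $e^{-\mu/n}q^{k-1}p_k$. This is the usual exponential tilting [12], and $P^0=P$. By Eq. (3), every event $\mathcal A$ satisfies
$$P_n(\mathcal A)\le C_\mu R\,P^\mu(\mathcal A).\tag{4}$$
The same holds conditionally on $\omega$, which is independent of the initial tree.

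## III. ANALYTICAL RESULTS

### A. Evolution of the tree

Let $d_t$ be the degree of the root. Let $Y_t=1$ before the first hit. Afterwards, let $Y_t$ be the degree that the root had just before the latest hit.

**Theorem 1.** *Start from a critical or subcritical ${\rm GW}(G_0)$ tree with $G_0(0)<1$.*

*(a) Under the frozen dynamics, the tree at time $t$ is a ${\rm GW}(G_t)$ tree, where*
$$\partial_tG_t(x)=G_t'(x)\,[G_t(G_t(x))-x],\qquad 0\le x<1.\tag{5}$$

*(b) Under RSR, given $\omega$ and $(Y_s)_{s\le t}$, the tree at time $t$ consists of $Y_t$ independent ${\rm GW}(G_t)$ trees with their roots identified.*

Equation (5) is the leading-order mean-field equation of Ref. [3], written in continuous time.

*Proof.* (a) We regard trees as ordered, so that a tree $T$ has probability $\prod_vp_{k_v}$. Fix $T$ and a set $S$ of its links. A *piece* is a component of $T\setminus S$ together with the links of $S$ hanging from it, which we call its stubs. Run the frozen dynamics on each piece separately, with the same clocks and with the lower ends of the stubs as leaves.

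A link disappears only when its own clock rings, or when the clock of the link currently directly above it rings. So the pieces evolve as they do inside $T$ until a link of $S$ first disappears, and this happens at the same moment in both descriptions. Therefore the set of surviving links at time $t$ equals $S$ if and only if exactly the stubs survive in every piece. These events involve disjoint sets of clocks and are independent.

A pair $(T,S)$ is equivalent to a contracted tree $T'$ together with one piece with $k$ stubs for each node of degree $k$. Give a piece the weight $\prod p_{k_v}$, taken over the nodes of its component, times the probability that exactly its stubs survive. Let $p_k(t)$ be the total weight of the pieces with $k$ stubs. Then $T'$ has probability $\prod_{v\in T'}p_{k_v}(t)$. These probabilities sum to one, and decomposing the sum at the root gives $\sum_kp_k(t)=1$. Thus $T'$ is a Galton–Watson tree.

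In the frozen dynamics, the root degree $d$ changes only when one of the $d$ daughters is the target. That daughter is replaced by her granddaughters, whose number has generating function $G_t\circ G_t$. Hence $Ex^{d}$ changes at the rate on the right of Eq. (5). For each initial tree the rate is bounded by $\sup_d dx^{d-1}<\infty$, so Dynkin's formula can be averaged over initial trees. The resulting rate is continuous in $t$ and $x$.

(b) Between hits the dynamics is frozen, and trees joined at a frozen root evolve independently. By (a), just before a hit at time $s$, the subtrees of the root's daughters are independent ${\rm GW}(G_s)$ trees, given their number and the earlier values of $Y$. The hit identifies the roots of these subtrees. The claim follows by induction over the hits. ∎

Given $\omega$, therefore, $Y$ is a branching process that reproduces according to $G_s$ at each hit $s$. Put $g_t(u)=1-G_t(1-u)$, and let $\omega_m$ be the last hit up to time $t$. Then
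$$E[1-(1-u)^{Y_t}\mid\omega]=F_t(u):=g_{\omega_1}\circ\cdots\circ g_{\omega_m}(u).\tag{6}$$
The corresponding function for $d_t$ is $F_t(g_t(u))$.

### B. Generating functions

The tree ${\rm GW}(G_t)$ is finite and has a link with positive probability. So $g_t$ is concave and strictly increasing, with $g_t(0)=0$ and slope at most one. Equation (5) reads $\partial_tg=g'\,[g\circ g-u]$, which shows that $g_t$ is nonincreasing in $t$. The inverse $h_t=g_t^{-1}$, defined on $[0,g_t(1)]$, satisfies
$$\partial_th_t(y)=h_t(y)-g_t(y).\tag{7}$$
By a *solution* of Eq. (7) we mean one for which $g_t=h_t^{-1}$ is increasing, 1-Lipschitz, and zero at zero. Time shifts and rescalings $h\mapsto\rho\,h(\cdot/\rho)$ map solutions to solutions.

**Lemma 1 (comparison).** *Let two solutions be defined on $[0,y_1]$ during $[t_0,t_1]$. If $h\le\tilde h$ on $[0,y_1]$ at time $t_0$, then this remains true until $t_1$.*

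*Proof.* Let $\Delta(t)=\sup_{y\le y_1}(h_t-\tilde h_t)_+$. For $y\le y_1$ put $z=\tilde g_t(y)\le y_1$. Then
$$\tilde g_t(y)-g_t(y)=g_t(h_t(z))-g_t(\tilde h_t(z))\le\Delta(t).$$
Hence $\partial_t(h-\tilde h)\le2\Delta$, and Gronwall's inequality gives $\Delta=0$. ∎

We next construct the solutions with which $h_t$ will be compared.

**Lemma 2.** *For each $\kappa\ge0$ there is a solution $\Psi^\kappa_t(y)$, defined for all real $t$ and all $y\ge0$, with*
$$\frac{ya}{1+a}\le\Psi_t^\kappa(y)-y\le ya,\qquad a=e^{2t}(y+\kappa).\tag{8}$$
*For $\kappa=0$ it has the form $e^{-2t}\psi(e^{2t}y)$.*

*Proof.* Call the lower and upper bounds $V^-$ and $V^+$. Let $V$ be continuous, nondecreasing in $y$, and between them. Let $\Phi_t$ be the inverse of $y+V_t(y)$, and define
$$(\mathcal IV)_t(y)=\int_{-\infty}^te^{t-s}\,[y-\Phi_s(y)]\,ds .$$
The map $\mathcal I$ preserves order. Since $y-\Phi_s(y)=V_s(\Phi_s(y))\le V_s(y)$, we have $\mathcal IV^+\le V^+$.

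For $V=V^-$, the ratio $V/y^2$ decreases in $y$, and $\Phi(y)\ge y-V(y)=y/(1+a)$. Therefore
$$y-\Phi(y)=V(\Phi(y))\ge\frac{V(y)}{(1+a)^2}\ge\frac{1-a}{1+a}\,V(y)=\partial_tV-V .$$
Integration gives $\mathcal IV^-\ge V^-$.

The iterates $\mathcal I^jV^+$ thus decrease to a limit $V\ge V^-$. The associated inverses are monotone in $j$ and 1-Lipschitz, so they converge locally uniformly in $y$. By dominated convergence, $V$ is continuous and $\mathcal IV=V$. Differentiating in $t$ shows that $\Psi^\kappa=y+V$ solves Eq. (7). For $\kappa=0$, every iterate has the stated scaling form. ∎

Write $\Phi_t^\kappa$ for the inverse of $\Psi_t^\kappa$, and $\phi=\psi^{-1}$. Equation (8) gives $\phi(\lambda)=\lambda-\lambda^2+O(\lambda^3)$. Equation (7) becomes $2y\psi'=3\psi-\phi$, that is,
$$\frac{d}{dy}\,\frac{\psi(y)-y}{y^{3/2}}=\frac{y-\phi(y)}{2y^{5/2}} .$$
The right side is positive, and it is integrable at infinity. So $\psi(y)/y^{3/2}$ has a finite positive limit. In terms of $\phi$,
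$$\frac{\lambda\phi'(\lambda)}{\phi(\lambda)}=\frac{2}{3-\phi(\phi(\lambda))/\lambda}\in\left[\tfrac23,1\right],\qquad \frac{\phi(\lambda)}{\lambda^{2/3}}\uparrow A\in(0,\infty).\tag{9}$$

Let $g_t^\mu$ belong to the tilted law $P^\mu$, and put
$$\hat g_t(\lambda)=R\,g^\mu_{t_c+t}(\lambda/R),\qquad \kappa=2\sqrt\mu .$$
We claim that for each $\delta>0$ there is $y_0>0$ such that, for large $n$ and all $t\ge-t_c$,
$$\Phi^\kappa_{t+\delta}(\lambda)\le\hat g_t(\lambda)\le\Phi^\kappa_{t-\delta}(\lambda)\qquad\text{whenever }\hat g_t(\lambda)\le Ry_0 .\tag{10}$$

Indeed, Eq. (3) and Taylor's formula give
$$u-g_0^\mu(u)=K_0u\,(u+\kappa/R)\,(1+o(1))\qquad(n\to\infty,\ u\to0).$$
So the inverse of $\hat g_{-t_c}$ equals $y+e^{-2t_c}y(y+\kappa)$, with a small relative error in the second term for $y\le Ry_0$. On this range $e^{-2t_c}(y+\kappa)\le K_0y_0+o(1)$ is small. By Eq. (8), the inverse lies between $\Psi^\kappa_{-t_c-\delta}$ and $\Psi^\kappa_{-t_c+\delta}$. Lemma 1 now gives Eq. (10).

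### C. The fixed point and the variance

**Theorem 2.** *For the critical initial law, $G_t$ has mean one and variance $2K_t$. As $t\to\infty$, uniformly in $0<u\le1$,*
$$g_t(u)=(1+o(1))\,\phi(K_tu)/K_t .\tag{11}$$
*In particular $1-p_0(t)\sim AK_t^{-1/3}$, and for every $k\ge1$,*
$$\frac{p_k(t)}{1-p_0(t)}\to\pi_k:=\frac23\,\frac{\Gamma(k-2/3)}{\Gamma(1/3)\,k!}.\tag{12}$$
*If $k\to\infty$ and $k/K_t\to0$, then*
$$\sum_{j>k}p_j(t)\sim\frac{A}{\Gamma(1/3)}\,K_t^{-1/3}k^{-2/3}.\tag{13}$$

The limit $(\pi_k)=(\frac23,\frac19,\frac4{81},\dots)$ is the Sibuya distribution [13] with parameter $2/3$. It decays as $k^{-5/3}$.

*Proof.* For $\mu=0$, Eq. (10) places $g_t(u)$ between the two values
$$\phi(e^{\pm2\delta}K_tu)\,/\,(e^{\pm2\delta}K_t)$$
whenever $g_t(u)\le y_0$. Letting $u\to0$ and then $\delta\to0$ gives $g_t(u)=u-K_tu^2+o(u^2)$. This identifies the mean and the variance.

The upper bound tends to zero uniformly in $u$ as $t\to\infty$. So eventually $g_t$ cannot take the value $y_0$, and the two bounds hold for all $u\le1$. By Eq. (9), their ratio tends to one uniformly as $\delta\to0$. This proves Eq. (11). It follows that $g_t(u)/g_t(1)\to u^{2/3}$, which is Eq. (12).

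Finally, let $\bar p_j=\sum_{i>j}p_i(t)$, so that $\sum_j\bar p_j(1-u)^j=g_t(u)/u$. Put $1-u=e^{-s/k}$. The measure with mass $(K_t/k)^{1/3}\bar p_j$ at the point $j/k$ then has Laplace transform tending to $As^{-1/3}$. By the extended continuity theorem [14], it converges vaguely to $Ax^{-2/3}dx/\Gamma(1/3)$. Since $\bar p_j$ is monotone in $j$, Eq. (13) follows. ∎

Below we use $g_t(u)\ge u-K_tu^2$, valid for all $t$. For large $t$ we also have
$$C^{-1}K_t^{-1/3}u^{2/3}\le g_t(u)\le CK_t^{-1/3}u^{2/3}.\tag{14}$$
The upper bound holds for all $u\le1$, and the lower bound for $u\ge1/(2K_t)$.

### D. Fluctuations of the system size and the relaxation time

We now turn to the ensemble $P_n$. We first show that the size is self-averaging before $t_c$: for every $\delta>0$, uniformly in $t$,
$$P_n\Big(\sup_{s\le t}|M_s-M_0|>\delta n\Big)\le C_\delta\,[e^{2(t-t_c)}+o(1)].\tag{15}$$

For a ${\rm GW}(G_t)$ tree $T$ let $w=E[1-e^{-\zeta|T|}]$. Decomposition at the root gives
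$$w-g_t(w)=(e^\zeta-1)(1-w).\tag{16}$$
Take $\zeta=e^{2t}/n=K_t/R^2$. The left side is at most $K_tw^2$, so $R^2w^2\ge1-w$, and hence $w\ge1/(R+1)$. By Theorem 1,
$$E[1-e^{-M_t/n}]=E\,F_t(g_t(w))\ge\frac1{R+1}-\frac{K_t+E\sum_{\omega_j\le t}K_{\omega_j}}{R^2}\ge\frac1{R+1}-\frac{3K_t}{2R^2}.$$
On the other hand, $E[1-e^{-M_0/n}]\le(1+o(1))/R$ by Eq. (3).

Let $f(x)=e^{-x}-1+x\ge0$ and $\Delta_t=(M_t-M_0)/n$. The martingale property gives
$$E[e^{-M_0/n}f(\Delta_t)]=Ee^{-M_t/n}-Ee^{-M_0/n}\le o(1/R)+\frac{3K_t}{2R^2}.$$
By Eq. (4), the $P_n$-average of $f(\Delta_t)$ is at most $o(1)+CK_t/R$. Doob's inequality for the submartingale $f(\Delta_s)$ gives Eq. (15).

Next, the tree is unlikely to survive much beyond $t_c$: for every $\alpha>0$,
$$P_n(N_{t_c+\alpha\ln n}>1)\le n^{-\alpha+o(1)} .\tag{17}$$
To see this, put $t=t_c+\alpha\ln n$ and fix an integer $r$. Let $t'$ be the $r$-th last hit in $[t_c,t]$, or $t'=t_c$ if there are fewer than $r$ hits. In the first case, monotonicity and Eq. (14) give
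$$P(N_t>1\mid\omega)=F_t(g_t(1))\le g_{t'}^{\circ r}(1)\le CK_{t'}^{-1+(2/3)^r}.$$
With Eq. (4), we obtain in both cases
$$P_n(N_t>1\mid\omega)\le CK_t^{(2/3)^r}e^{-(t'-t_c)} .$$
The variable $t-t'$ is a sum of $r$ exponentials truncated at $\alpha\ln n$, so $Ee^{t-t'}=O(\ln^rn)$. Since $r$ is arbitrary, Eq. (17) follows.

### E. Degree of the hub

Let $Z$ be a sum of $x$ independent variables with generating function $G_t$, where $t$ is large. Put $\bar z=x^{3/2}K_t^{-1/2}$. Then
$$P(Z\ge z)\le C(\bar z/z)^{2/3}\quad(z>0),\qquad P(Z\le z)\le C(z/\bar z)^{2/3}\quad(1\le z\le K_t).\tag{18}$$
For $z\ge1$, take $u=1/(2z)$. The two probabilities are at most $Cxg_t(u)$ and $2e^{-xg_t(u)}$, respectively, and Eq. (14) applies. For $z<1$, the first bound follows from the case $z=1$.

To pass from $P$ to $P_n$ we use that $Y_t$ has mean one given $\omega$, so that $P(Y_t\ge\delta R\mid\omega)\le1/(\delta R)$. Suppose that $P(\mathcal A\mid Y_t)\le\varepsilon$ whenever $Y_t\ge\delta R$. Then Eq. (4) gives
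$$P_n(\mathcal A)\le P_n(Y_t<\delta R)+C\varepsilon/\delta .\tag{19}$$
This remains true conditionally on any information about the hits.

Let $s_1<s_2<\cdots$ be the hits after $t_c$. Put $X_0=Y_{t_c}$ and $X_j=Y_{s_j}$.

**Lemma 3.** *Each fixed $X_j$ is of order $R$. So are $d_t$ and $N_t$ when $t-t_c$ is fixed.*

*Proof.* The upper bounds follow from Markov's inequality, using Eq. (4) for $X_j$ and Eq. (1) for $N_t>d_t$.

For the lower bounds, let $t=t_c-a$ with $a$ large. By Eq. (15), $N_t\ge R$ with $P_n$-probability close to one. Now take $\zeta=1/R$ in Eq. (16). Since $g_t(u)\le u/2$ for $u\ge C/K_t$, we get $w\le C_a/R$. Theorem 1 then gives $P(N_t\ge R\mid\omega,Y_t)\le C_aY_t/R$. With $u=1/(2\delta R)$,
$$P_n(Y_t\le\delta R,\ N_t\ge R\mid\omega)\le C_aE[Y_t;\,Y_t\le\delta R\mid\omega]\le2C_aF_t'(u).$$
If $\omega_m$ is the last hit before $t$, concavity and Eq. (14) give
$$F_t'(u)\le g_{\omega_m}(u)/u\le C\,\big(\delta e^{2(t_c-\omega_m)}\big)^{1/3}.$$
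Since $t_c-\omega_m$ is tight, $P_n(Y_t\le\delta R)$ can be made arbitrarily small by choosing first $a$ and then $\delta$.

The degrees in the lemma arise from $Y_{t_c-a}$ by a tight number of branching steps, all at times $t_c+O(1)$. Equations (18) and (19) carry the lower bound through these steps. ∎

Equation (15) and Lemma 3 establish $\nu=1/2$. For $t_c-t\to\infty$ the size follows $N_0e^{-2t}$. At $t=t_c+O(1)$, where $N$ is of order $\sqrt n$, the root is linked to a finite fraction of all nodes.

### F. Degree distribution

Theorem 2 concerns a probability law. We now show that it describes a single finite tree, simultaneously at all steps of the algorithm. Write $p_B(t)=\sum_{k\in B}p_k(t)$.

**Lemma 4.** *Fix $r>0$ and $0<\delta<1$. Outside an event of $P_n$-probability $O(n^{-r})$, every tree that appears before time $\ln n$ is present at a time $t$, at most one unit after its appearance, with the following property. Let $B=\{k\}$ or $B=(k,\infty)$, with $0\le k\le n$ and $(N-1)p_B(t)\ge(\ln n)^{5/4}$. Then the number of non-root nodes with degree in $B$ is within a factor $1\pm\delta$ of $(N-1)p_B(t)$.*

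*Proof.* By Theorem 1, the non-root degrees under $P$, listed in depth-first order, are an initial segment of an independent sequence with law $p_k(t)$. For a given segment length and a given $B$, Chernoff's bound limits the failure probability to $2\exp[-\delta^2(\ln n)^{5/4}/3]$. This is smaller than any power of $n$.

We may therefore sum over all lengths up to $cn$, all $B$, and all times up to $1+\ln n$ in a grid of mesh $n^{-r-2}$, and then apply Eq. (4). There are at most $cn$ trees in the sequence, and each is left at rate at most $cn$. So with probability $1-O(n^{-r})$, each lasts longer than one mesh. ∎

Call a node *inner* if it is neither the root nor a leaf.

**Theorem 3.** *Fix $\varepsilon>0$ and a sequence $\eta_n\to0$. In the following statements the errors tend to zero in $P_n$-probability, uniformly over the stated ranges.*

*(a) For each fixed $k\ge1$, at all steps with $n^{1/6+\varepsilon}\le N\le\eta_nn$, the fraction of inner nodes with degree $k$ is $\pi_k+o(1)$.*

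*(b) At all steps with $N\ge\varepsilon\sqrt n$, and for all $k$ with $1/\eta_n\le k\le n/(N\ln^2n)$, the fraction of inner nodes with degree above $k$ is $(1+o(1))\,k^{-2/3}/\Gamma(1/3)$.*

*Proof.* (a) By Eq. (15), with high probability these steps occur after any fixed time. By Eq. (17), they occur before $t_c+\varepsilon\ln n$. Hence $NK_t^{-1/3}\ge n^{\varepsilon/3}/C$. Lemma 4 and Eq. (12) give the claim.

(b) With probability arbitrarily close to one, $K_tN/n$ stays between two positive constants during these steps. The upper bound is the maximal inequality for $M_t$. The lower bound follows from Eq. (15) before $t_c-a$, and from $K_t\ge e^{-2a}R$ afterwards. Thus $k/K_t\to0$, and
$$NK_t^{-1/3}k^{-2/3}\ge C^{-1}(N^2/n)(\ln n)^{4/3}.$$
Lemma 4 and Eq. (13) apply. ∎

Hence $\gamma=5/3$, in particular at $N\sim N_0^{1/2}$.

### G. Distribution of last sizes and the star regime

Let $N_{\rm star}$ be the size at which the tree first becomes a star, and let $N_\ell$ be its size one step before it collapses. As shown in Ref. [3], given $N_{\rm star}=s$, the variable $N_\ell$ takes each of the values $3,\dots,s$ with probability $1/s$, and the value $2$ with probability $2/s$. Thus $\ln N_{\rm star}-\ln N_\ell$ is tight.

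**Theorem 4.** *There is a random variable $W>0$, whose law depends only on $c$, with the following properties. Define*
$$\beta_n=\frac12\Big[1-(2/3)^{\theta_n-\lfloor\theta_n\rfloor}\Big]\in\big[0,\tfrac16\big),\qquad\theta_n=\log_{3/2}\frac{\ln n}{2W}.\tag{20}$$
*Then*
$$\sup_x\Big|P_n\Big(\frac{\ln N_\ell}{\ln n}\le x\Big)-{\rm Prob}(\beta_n\le x)\Big|\to0,\tag{21}$$
*and the same holds for $N_{\rm star}$. The law of $W$ has no atoms, and $\log_{3/2}W$ modulo one has full support on the circle.*

In particular, every open subinterval of $[0,1/6]$ contains $\ln N_\ell/\ln n$ with probability bounded away from zero as $n\to\infty$.

*Proof.* Write the hits as $s_j=t_c+\xi_j$. Here $\cdots<\xi_0\le0<\xi_1<\cdots$ is one two-sided Poisson process, used for all $n$, and only the points above $-t_c$ are kept. Define
$$L_J=\ln(K_{s_{J+1}}/X_J),\qquad W_J=(2/3)^JL_J .$$

*Step 1: decay of the hub.* Fix $\varepsilon>0$. Under $P$, condition on $X_0,\dots,X_J$ and $s_1,\dots,s_{J+1}$, with $L_J=L<\infty$. We claim that
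$$\Big\lfloor K_{s_{j+1}}e^{-(1+\varepsilon)(3/2)^jW_J}\Big\rfloor\le X_j\le K_{s_{j+1}}e^{-(1-\varepsilon)(3/2)^jW_J}\quad\text{for all }j\ge J,\tag{22}$$
with probability tending to one as $L\to\infty$, uniformly in $J$ and in large $n$.

Put $K=K_{s_{J+1}}$ and $\rho_i=(i+1)\sqrt L$. With probability tending to one, $K\le K_{s_{J+i+1}}\le Ke^{2\rho_i}$ for all $i\ge0$. Define
$$\ell_0^\pm=L,\qquad\ell_{i+1}^\pm=\tfrac32\ell_i^\pm\pm2\rho_i .$$
Suppose that $\lfloor Ke^{-\ell_i^+}\rfloor\le X_{J+i}\le Ke^{-\ell_i^-}$. By Eq. (18), the same bounds hold at $i+1$, except with probability $Ce^{-2\rho_i/3}$. The lower bound is trivial once it reaches zero. The sum of these probabilities tends to zero. Moreover,
$$|\ell_i^\pm-(3/2)^iL|\le12\sqrt L\,(3/2)^i,\qquad2\rho_i\le3\sqrt L\,(3/2)^i .$$
This proves the claim.

Markov's inequality and Eq. (4) give
$$P_n(L_J<L)\le Ce^LEe^{-2\xi_{J+1}}=Ce^L3^{-J-1}.$$
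Now use Lemma 3 and Eq. (19) at time $t_c$. They show that Eq. (22) holds with $P_n$-probability tending to one when first $n\to\infty$ and then $J\to\infty$.

*Step 2: construction of $W$.* Fix $J$, $\lambda>0$, and the points $\xi_j$. Consider the measure
$$m_n(dx)=R\,E\big[1-(1-\lambda/R)^{X_J};\ N_0/n\in dx\mid\omega\big].$$
By Eq. (6) for $P^\mu$, its Laplace transform at $\mu>0$ is $q$ times the composition $\cdots\circ\hat g_{\xi_{J-1}}\circ\hat g_{\xi_J}(\lambda)$, taken over the hits.

Each factor is 1-Lipschitz and converges to $\Phi^\kappa_{\xi_j}$, by Eq. (10). By Eqs. (8) and (10), the $j$-th factor moves an argument $y\le\lambda$ by at most $e^{2\xi_j+2}\lambda(\lambda+\kappa)$. These bounds are almost surely summable over $j\le0$. So the Laplace transform converges, and its limit does not depend on $G_0$.

The extended continuity theorem [14] gives vague convergence of $m_n$. By Eq. (3), the limit has no atoms at $1$ or $c$, so $m_n([1,c])$ converges. Divide by $R\,P(n\le N_0\le cn)$. We find that the Laplace transform of $X_J/R$ under $P_n(\cdot\mid\omega)$ converges for every $\lambda$. Together with Lemma 3, this shows that $W_J$ converges in law under $P_n$ to a finite variable whose law depends only on $J$ and $c$.

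By Step 1, for large $J$ and any fixed $J'>J$, we have $W_J>0$ and $|W_{J'}/W_J-1|\le2\varepsilon$ with probability close to one, uniformly in $J'$ as $n\to\infty$. So the limit laws of $\ln W_J$ form a Cauchy sequence in the Prokhorov metric. We define $\ln W$ to have the limiting law.

*Step 3: absence of atoms.* Put $u(x)=\exp[(3/2)^Jx]/K_{s_{J+1}}$, and fix $x>2\varepsilon$. If $|W_J-x|\le\varepsilon$ and $J$ is large, then
$$(1-u(x-2\varepsilon))^{X_J}-(1-u(x+2\varepsilon))^{X_J}\ge\tfrac12 .$$
Apply Eqs. (4), (6), and (11), and drop the 1-Lipschitz factors belonging to hits before $t_c$. This gives
$$\limsup_nP_n(|W_J-x|\le\varepsilon\mid\omega)\le C\,\big[e^{z_0(x+2\varepsilon)}-e^{z_0(x-2\varepsilon)}\big],\tag{23}$$
where
$$z_J=(3/2)^Jx,\qquad z_{j-1}=\chi(z_j-2e_j),\qquad\chi(z)=\ln\phi(e^z),\qquad e_j=\xi_{j+1}-\xi_j .$$

By Eq. (9), $\chi(z)\le z$ and $\chi'\le1$. For $z\ge0$ we also have
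$$|\chi(z)-\tfrac23z|\le C,\qquad\chi'(z)\le\tfrac23(1+Ce^{-z/3}).$$
Restrict $x$ to a compact subset of $(0,\infty)$. Almost surely we can choose $j_0$ such that $\sum_{i\ge j_0}(2/3)^i(2e_i+2C)\le x/2$ on this set. Downward induction then gives, for $j_0\le j\le J$,
$$\tfrac x2(3/2)^j\le z_j-2e_j\le z_j\le2x(3/2)^j .$$
The chain rule now bounds $dz_0/dx$ by $C(3/2)^{j_0}$, and $z_0$ is bounded above. Both bounds are uniform in $J$. So the right side of Eq. (23) is at most $C(\omega)\varepsilon$. Let $J\to\infty$ and then $\varepsilon\to0$. Bounded convergence shows that $W$ has no atoms.

*Step 4: support.* Condition on $\xi_1=M$. This does not change the law of $X_0$, and $L_0=2M-\ln(X_0/R)$. Apply Step 1 with $J=0$, together with Lemma 3 and Eq. (19). For all large $M$ and every fixed $J'$, the variable $W_{J'}$ lies in $2M(1\pm3\varepsilon)$ with conditional probability at least $1/2$ as $n\to\infty$.

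Averaging $\xi_1$ over $[M,M+1]$ shows that $W$ lies in $2M(1\pm4\varepsilon)$ with positive probability. Since $M$ is any large number, $\log_{3/2}W$ modulo one has full support.

*Step 5: the last size.* Let $\theta$ and $\beta$ be given by Eq. (20) with $W_J$ in place of $W$, and put $j_*=\lfloor\theta\rfloor$. Then $\xi_{j_*+1}=O(\ln\ln n)$ in probability, and
$$(3/2)^{j_*}W_J=(\tfrac12-\beta)\ln n .$$
By Step 3, $\beta\in[\delta,\frac16-\delta]$ with probability close to one if $\delta$ is small and $J$ is large. For $\varepsilon<\delta/2$, Eq. (22) then gives
$$n^{\beta-\varepsilon}\le X_{j_*}\le n^{\beta+\varepsilon}\le n^{1/6-\delta/2}.$$

Just before the hit $s_{j_*}$, each of the $X_{j_*}$ daughters of the root has a daughter with $P$-probability at most $g_{t_c}(1)=O(n^{-1/6})$. By Eq. (19), with high $P_n$-probability none of them has one. The tree is then a star, this hit collapses it, and $N_\ell=X_{j_*}+1$.

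Thus $\ln N_\ell/\ln n-\beta\to0$ in probability as $n\to\infty$ and then $J\to\infty$. The event $\beta\le x$ confines $\log_{3/2}W_J$ modulo one to an arc. Weak convergence to a law without atoms is uniform over arcs, and Eq. (21) follows. The statement for $N_{\rm star}$ follows from the tightness of $\ln N_{\rm star}-\ln N_\ell$. ∎

Step 5 also shows that the root is hit $\log_{3/2}\ln n+O(1)$ times between $t_c$ and the collapse.

### H. Rare large stars and the cutoff

Stars larger than $n^{1/6}$ arise when the root escapes being hit for a time of order $\ln n$.

**Theorem 5.** *For both $N_\ell$ and $N_{\rm star}$,*
$$\lim_{n\to\infty}\frac{\ln P_n(N_\ell\ge n^\beta)}{\ln n}=\begin{cases}0,&\beta\le1/6,\\ -(6\beta-1)/4,&1/6\le\beta<3/10,\\ -\infty,&\beta>3/10.\end{cases}\tag{24}$$

*Proof.* Since $N_\ell\le N_{\rm star}$, it suffices to prove upper bounds for $N_{\rm star}$ and lower bounds for $N_\ell$. The first case follows from the second by monotonicity.

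*Upper bounds.* Let $0<\alpha\le1/5$ and $(1+4\alpha)/6<\beta$. Up to time $t_c+\alpha\ln n+1$, the product $n^\beta g_t(1)$ exceeds a positive power of $n$. By Lemma 4, a tree with $N\ge n^\beta$ then has many inner nodes, whereas a star has at most one. Hence, for every $r$,
$$P_n(N_{\rm star}\ge n^\beta)\le P_n(N_{t_c+\alpha\ln n}\ge n^\beta)+O(n^{-r}).\tag{25}$$
For $1/6<\beta<3/10$, apply Eq. (17) and let $\alpha\uparrow(6\beta-1)/4$.

For $\beta>3/10$ we need a tail bound on $N_{t_c}$. Put $u=1/(10R)$, and give a node of degree $k$ the score $1-(1-u)^k\in[0,1]$. At time $t_c$, the mean score of a non-root node under $P$ is $g_{t_c}(u)\ge0.9u$. Under $P^\mu$ with $\mu=1$ it is at most $(0.6+o(1))u$. This follows from Eq. (10), because Eq. (8) gives $\Psi_0^{2}(y)\ge5y/3$.

If $N_{t_c}>x$, consider the average score of the first $x$ non-root nodes. If it is at most $0.75u$, apply Chernoff's bound under $P$. Otherwise apply it under $P^1$. Equation (4) holds for both laws, so
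$$P_n(N_{t_c}>x)\le CR\,e^{-x/(CR)} .\tag{26}$$

A link present at $t_c$ survives a further time $\frac15\ln n$ only if its own clock does not ring. The number of survivors is therefore dominated by a binomial variable with parameters $N_{t_c}$ and $n^{-1/5}$. By Eq. (26), it reaches $n^\beta$ with probability smaller than any power of $n$. Now use Eq. (25) with $\alpha=1/5$.

*Lower bound.* Let $1/6\le\beta<3/10$. Choose $\alpha$ and $\beta'$ with
$$(6\beta-1)/4<\alpha<1/5,\qquad\beta<\beta'<(1+4\alpha)/6 .$$
Since $\beta'<\frac12-\alpha$, for a large integer $r$ there is $\alpha'\in(0,\alpha)$ such that
$$\tfrac12-\alpha-3\alpha'\,[(3/2)^r-1]=\beta'.$$
Require exactly $r$ hits in the unit interval starting at $t_c+\alpha'\ln n$, exactly one in the unit interval starting at $t_c+\alpha\ln n$, and no other hit from $t_c$ until then. This event has probability $n^{-\alpha}/(e\,r!)$.

By Eq. (18), a hit at which $K_t=n^{k+o(1)}$ turns $X=n^{x+o(1)}$ into $n^{(3x-k)/2+o(1)}$ with high probability, provided that the new exponent lies in $(0,k)$. Starting from $x=1/2$, the first $r$ hits give $x=\frac12-2\alpha'[(3/2)^r-1]$. The last hit gives $x=\beta'$.

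At that hit $g_t(1)=O(n^{-(1+4\alpha)/6})$, so $X_{r+1}g_t(1)\to0$. The tree is a star and collapses, with $N_\ell\ge n^\beta$. By Lemma 3 and Eq. (19), all this holds with conditional $P_n$-probability tending to one. Letting $\alpha\downarrow(6\beta-1)/4$ completes the proof. ∎

## IV. CONCLUSION

RSR with $b=1$ is exactly solvable on critical trees, and its exponents are the same for all offspring laws of finite variance. The comparison with Ref. [3] is as follows.

| Quantity | Ref. [3] | This work |
|---|---|---|
| Crossover exponent $\nu$ | $1/2$ (heuristic) | $1/2$ |
| Degree exponent $\gamma$ | $2$ | $5/3$ |
| Typical star size | up to about $N_0^{1/4}$ | $N_0^{\beta}$, with $\beta$ random in $[0,1/6]$ |
| Last size $N_\ell$ | power law, $\tau=1.4\pm0.1$ | Eq. (21), then the tail $N_0^{1/4+o(1)}x^{-3/2}$ for ${\rm Prob}(N_\ell\ge x)$ |
| Cutoff exponent $D$ | $0.25\pm0.05$ | $3/10$ |

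The value $\gamma=2$ came from the relation $\sigma^2\sim k_{\max}^{3-\gamma}$, which assumes that the power law has an amplitude of order one. By Theorem 2, almost all nodes become leaves, and the amplitude is of order $K_t^{-1/3}$. With this factor, $\gamma=5/3$ reproduces the variance $\sigma^2\sim K_t$.

A fixed power law with $\tau>1$ would keep $N_\ell$ bounded in probability, whereas Theorem 4 shows that it diverges. The two scales that replace $N_0^{1/4}$ are hard to separate numerically. For $N_0=10^5$, one has $N_0^{1/6}\approx7$ and $N_0^{3/10}\approx32$.

Several questions remain open. We have no closed form for $\phi$ or for the law of $W$. Equation (20) is periodic in $\ln\ln n$, and we have not decided whether the law of $\beta_n$ actually oscillates; it is independent of $n$ only if $\log_{3/2}W$ is uniform modulo one. We have also not treated the borderline value $\beta=3/10$, trees of exactly fixed size, or radii $b>1$.
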